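\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cliff}{Cliff}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
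\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The covering index theorem for Riemannian foliations]
{A short proof of the Atiyah covering index theorem for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a product decomposition of the universal cover to compute the Connes-Chern characters of the Type I and Type II spectral triples of a Riemannian foliation with integrable normal bundle. This gives a short proof of the $L^2$ covering index theorem of Benameur and Heitsch. It also shows that their formula for the characters needs an extra term, carried by the loops with nontrivial holonomy. The term vanishes on the image of the Baum-Connes map, but an example shows that it cannot be omitted in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM95} expresses the Connes-Chern character of a spectral triple as a finite sum of residues. Kordyukov \cite{K97} showed that it applies to the Type I triple of a transverse Dirac operator for a Riemannian foliation $F$ of a closed manifold $M$. Benameur and Heitsch \cite{BH18} attached a Type II triple to each Galois covering $\wh M$ of $M$. In \cite[Theorem 3.8]{BH19}, for $F$ with integrable normal bundle, they wrote down explicit cocycles $\phi$ and $\wh\phi$, identified them with the characters of the two triples, and concluded that these characters agree on the image of the maximal Baum-Connes map. This is their analogue of Atiyah's theorem \cite{At76}. Their argument uses the symbol calculus for foliations of \cite{BH17}, together with theorems of Dom\'inguez \cite{D98} and \'Alvarez L\'opez \cite{AL92} on the mean curvature.

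In this paper we give a proof which needs neither the calculus nor the theorems on mean curvature. The universal cover of $M$ is a product $X\times N$. Once sections are regarded as half-densities along $X$, the transverse Dirac operator is the ordinary Dirac operator of $N$. By finite propagation speed, each trace in the residue formula is then asymptotic to a finite sum of heat traces on $N$, indexed by elements of $\pi_1(\wh M)$, and classical local index theory evaluates these. The covering enters only through the range of the sum. On the image of the Baum-Connes map only the identity element contributes, and the covering theorem follows.

One assertion of \cite[Theorem 3.8]{BH19} is false as stated, and we prove it in corrected form. The characters are $\phi+\psi$ and $\wh\phi+\wh\psi$, where $\psi$ and $\wh\psi$ are integrals over the leafwise loops with nontrivial holonomy. Section \ref{sec:example} gives a foliation satisfying all the hypotheses, and a projection whose index is $1$ and whose pairing with $\phi$ is $0$. The extra terms are lost in \cite[Proposition 6.3]{BH19}, where the trace is reduced to paths that close up exactly. Paths returning to a nearby point of the transversal also contribute. The original identification thus holds precisely when the extra terms are coboundaries. They vanish when there is no holonomy, and we do not try to determine all the cases in which they are exact. The other assertions are proved in full: $\phi$ and $\wh\phi$ are cocycles, and the covering theorem holds both for them and for the true characters.

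The ingredients have the following sources. The product decomposition is due to Blumenthal and Hebda \cite{BlH83}, and the use of finite propagation follows \cite{CGT82}. For a group of isometries of a closed manifold, the residue cocycle was computed by Chern and Hu \cite{CH97}, Azmi \cite{Az00}, and Ponge and Wang \cite{PW16}. Lemma \ref{getzler} is a form of their estimates, which we prove by the methods of \cite{G86, LYZ92}. Fixed point terms of the same kind occur for orbifolds \cite{Ka81, WW16} and in Kordyukov's trace formula for foliations \cite{K00}. The use of idempotents with small support is taken from \cite{BH19}. Apart from the product decomposition and the standard properties of the assembly map, the proof rests on the two general index theorems recalled in Section \ref{sec:background}, neither of which concerns foliations.

\section{Background}\label{sec:background}

We work in the setting of \cite{BH19}. The closed connected manifold $M$ has a Riemannian foliation $F$ of even codimension $q$ and a bundle-like metric. The normal bundle $\nu=TF^\perp$ is spin, with spinor bundle $\cS_\nu$, and $E$ is a Hermitian bundle with connection. Both $\cS_\nu$ and $E$ are basic: the holonomy groupoid acts on them, and their connections are locally pulled back from a transversal. Put $V=\cS_\nu\otimes E$. The transverse Dirac operator on $\cH=L^2(M,V)$ is
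$$
D=\sum_i c(e_i)\nabla_{e_i}-\tfrac12 c(\mu),
$$
where $(e_i)$ is an orthonormal frame of $\nu\simeq\nu^*$, $c$ is Clifford multiplication, and $\mu$ is the mean curvature of $F$.

Let $\cG$ be the homotopy groupoid of $F$, with source and range maps $s,r$. Let $h_\gamma$ be the holonomy along $\gamma\in\cG$, and let $dx_F$ be the leafwise volume. The transverse differential $d_\nu$ is that of Connes \cite[III.7]{C94}, which treats elements of $C_c^\infty(\cG)$ as leafwise half-densities. In terms of functions, $d_\nu a$ is the derivative of $a$ in the normal directions minus $\frac12(r^*\mu+s^*\mu)a$. The second term is what makes $d_\nu$ a derivation for convolution.

As in \cite[Remark 3.9]{BH19}, the maximal Baum-Connes map is the one induced by leafwise index maps, that is, the geometric assembly map of \cite{BC00} and \cite[II.8]{C94} defined on the $K$-homology of $B\cG$. Its image is generated by the classes $f_!(\xi)$, where $f$ is a $K$-oriented map from a closed manifold $W$ to the leaf space (a principal $\cG$-bundle over $W$) and $\xi\in K^*(W)$. The maps $f_!$ are functorial and Morita invariant, and for a submersion $f_!$ is the leafwise index \cite{CS84, CW16}.

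The first result we need is the classical local index theorem, in its equivariant form \cite[Theorem 4.1 and \S\S 6.3--6.4]{BGV92}; see also \cite{PW16}. We use the conventions of \cite{BGV92} for characteristic forms.

\begin{theorem}\label{classical}
Let $D_N$ be the Dirac operator of a complete spin manifold $N$ of even dimension $q$, twisted by $E$. Let $g$ be an isometry, lifted to the spin structure and to $E$ with its metric and connection. For every compactly supported $k$-form $\omega$,
$$
\lim_{t\to0}t^{k/2}\Tr_s\big(c(\omega)e^{-tD_N^2}g\big)=\int_{N^g}\omega\wedge I_g .
$$
On a $d$-dimensional component of the fixed point set $N^g$, with normal curvature $R^\perp$ and the orientation determined by the lift of $g$,
$$
I_g=i^{-q/2}(2\pi)^{-d/2}\,\frac{\ch_g(E)\wedge\wh A(N^g)}{\det^{1/2}(1-ge^{-R^\perp})}.
$$
In particular, $I_1=(2\pi i)^{-q/2}\ch(E)\wedge\wh A(N)$.
\end{theorem}

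The theorem is usually stated for closed $N$. This is no restriction: both sides are local, and a small invariant ball about a fixed point extends equivariantly to a sphere.

The second result is the residue formula of \cite{CM95}, in the nonunital semifinite form of \cite{CGRS14}. Write $T^{(j)}$ for the $j$-fold commutator $[D^2,[\cdots[D^2,T]]]$. For $k$ even and $\ell\in\N^k$, put
$$
P_{k,\ell}=a_0[D,a_1]^{(\ell_1)}\cdots[D,a_k]^{(\ell_k)}.
$$
The $a_j$ belong to the algebra, except that $a_0=1$ is allowed when $k>0$.

\begin{theorem}\label{residue}
Let $(\cA,\cM,D)$ be an even semifinite spectral triple of spectral dimension $q\geq1$, with trace $\tau$ and supertrace $\tau_s$. Assume the following.
\begin{enumerate}
\item[(a)] For $T\in\cA\cup[D,\cA]$ and $j,\alpha,\beta\geq0$, the operator
$$(1+D^2)^{-\alpha/2}\,T^{(j)}(1+D^2)^{-\beta/2}$$
is bounded if $\alpha+\beta\geq j$, and trace class if $\alpha+\beta>j+q$.
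\item[(b)] For each $P=P_{k,\ell}$, the function
$$
\zeta_P(z)=\int_0^\infty t^{z-1}e^{-t}\,\tau_s(Pe^{-tD^2})\,dt
$$
and its analogue for $\tau$ extend meromorphically to $\C$ with only simple poles.
\end{enumerate}
Then the Connes-Chern character is the class of the $(b,B)$ cocycle
$$
\Phi_k(a_0,\dots,a_k)=\sum_{|\ell|\leq q-k}c_{k,\ell}\Res_{z=k/2+|\ell|}\zeta_{P_{k,\ell}}(z),
$$
where the $c_{k,\ell}$ are universal constants and $c_{k,0}=1/k!$. Its pairing with $K_0(\cA)$ is the index.
\end{theorem}

Here $\zeta_P(z)$ is $\tau_s(P(1+D^2)^{-z})$ times Euler's Gamma function. In the language of \cite{CGRS14}, (a) gives smooth summability and (b) gives isolated spectral dimension. For a foliation with $q=0$ the conclusion holds trivially, since $D=0$ and the character is $\tau_s=\Phi_0$.

\section{Statement of the main result}

Let $\rho:\wh M\to M$ be a connected Galois covering with group $\Gamma$. A hat denotes the lift of an object to $\wh M$, and $\wh\cG$ is the homotopy groupoid of $\wh F$. An element $a\in C_c^\infty(\cG)$ acts on $\wh\cH$ by
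$$
(au)(p)=\int_{\wh\cG_p}a\big((\rho\circ\gamma)^{-1}\big)\,h_{\gamma^{-1}}u(r(\gamma))\,d\gamma .
$$

\begin{definition}
The Type II triple of the covering is $(C_c^\infty(\cG),B(\wh\cH)^\Gamma,\wh D)$, with Atiyah's trace $\tau$. The Type I triple $(C_c^\infty(\cG),\cH,D)$ is the case $\wh M=M$.
\end{definition}

Assume from now on that $\nu$ is integrable. Let $\wh\cL\subset\cG$ be the set of loops which have nontrivial holonomy and lift to loops in $\wh M$. We shall see that, near each of its points $\gamma$, this set is the product of a plaque with the fixed point set of the transverse isometry $h_\gamma$. It therefore carries the transverse form $I$ which equals $I_{h_\gamma}$ at $\gamma$. For $k$ even, let $\omega=a_0\,d_\nu a_1\cdots d_\nu a_k$ be the convolution wedge product, and set
\begin{align*}
\wh\phi_k(a_0,\dots,a_k)&=\frac{(2\pi i)^{-q/2}}{k!}\int_{M\subset\wh M}\ \sum_{\gamma\in\wh\cG_p^p}\omega\big((\rho\circ\gamma)^{-1}\big)\wedge\ch(E)\wedge\wh A(\nu^*)\wedge dx_F,\\
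\wh\psi_k(a_0,\dots,a_k)&=\frac1{k!}\int_{\wh\cL}\omega\wedge I\wedge dx_F .
\end{align*}
The first integral is over the points $p$ of a fundamental domain. When $\wh M=M$ we write $\phi$ and $\psi$. Thus $\phi$ and $\wh\phi$ are the cochains of \cite{BH19}, where the powers of $2\pi i$ are left implicit.

\begin{theorem}\label{main}
Let $F$ be a transversely spin Riemannian foliation of even codimension with integrable normal bundle, and let $(\wh M,\wh F)$ be a Galois covering of $(M,F)$.
\begin{enumerate}
\item The cochains $\phi$, $\wh\phi$, $\psi$ and $\wh\psi$ are $(b,B)$ cocycles for $C_c^\infty(\cG)$.
\item The Connes-Chern characters of the Type I and Type II triples are $[\phi+\psi]$ and $[\wh\phi+\wh\psi]$. In particular, they are $[\phi]$ and $[\wh\phi]$ if $F$ has no holonomy.
\item The two characters and the classes $[\phi]$ and $[\wh\phi]$ all induce the same integer valued map on the image of the maximal Baum-Connes map in $K_*(C^*_{\max}(\cG))$.
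\end{enumerate}
\end{theorem}

\begin{remark}
The map induced by a character is the index map of its triple. It is defined on $K_0(C^*_{\max}(\cG))$, extends the pairing with $K_0(C_c^\infty(\cG))$, and is zero on $K_1$. The proof shows that $[\phi]$ and $[\wh\phi]$ are themselves the characters of the Type II triples of suitable coverings, so they induce maps in the same sense.
\end{remark}

\section{The universal cover and the transverse kernel algebra}

Blumenthal and Hebda \cite{BlH83} proved that if a complete simply connected Riemannian manifold has a totally geodesic foliation with integrable orthogonal complement, then it is a product and the two foliations are the product foliations. The foliation tangent to $\nu$ is totally geodesic, because the metric is bundle-like. Hence the universal cover of $M$ is a product $X\times N$, and $F$ lifts to the foliation with leaves $X\times\{n\}$.

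The group $G=\pi_1(M)$ preserves both foliations, so it acts diagonally. Since $X$ is simply connected, the transverse metric and the basic bundles with their connections are pulled back from $N$. Thus $N$ is a spin manifold on which $G$ acts by isometries, and the action lifts to the spin structure and to $E$. It is complete, being isometric to each $\{x\}\times N$. Let $D_N$ be its Dirac operator on $V$. We have
$$
\wh M=(X\times N)/\Lambda,\qquad \cG=(X\times X\times N)/G,
$$
where $\Lambda$ is normal in $G$, $\Gamma=G/\Lambda$, and $[x,x',n]$ is the leafwise path from $(x',n)$ to $(x,n)$.

Multiply by $dx_F^{1/2}$ in each $X$ variable. A section over $\wh M$ becomes a $\Lambda$-invariant half-density $u(x)$ with values in the sections of $V$ over $N$. An element of $C_c^\infty(\cG)$ becomes a $G$-invariant half-density $a(x,x')$ with values in the functions on $N$.

\begin{lemma}\label{model}
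With these identifications,
$$
(\wh Du)(x)=D_Nu(x),\qquad (au)(x)=\int_Xa(x,x')u(x'),\qquad (d_\nu a)(x,x')=d\big(a(x,x')\big).
$$
\end{lemma}

\begin{proof}
Write $dx_F=w(x,n)\,dx$ for a fixed positive density $dx$ on $X$. The first variation of volume gives $\mu=-d\log w$, the differential being taken along $N$. So $\wh D$ lifts to $w^{-1/2}D_Nw^{1/2}$. The function $a$ is multiplied by $w(x,n)^{1/2}w(x',n)^{1/2}$, and this gives the other two formulas.
\end{proof}

These formulas make sense for \emph{any} $G$-manifold $X$ such that $G$ acts freely and properly on $X\times N$. We work in this generality until the end of Proposition \ref{formula}, since it is needed for the assembly map. The quotient need not be compact, and the components of $X$ may have different dimensions. Put $\cG_X=(X\times X\times N)/G$ and $\cA=C_c^\infty(\cG_X)$. Fix a normal subgroup $\Lambda$, and write $\cH$, $D$ and $\tau$ for the Hilbert space, the operator and the $\Gamma$-trace on $(X\times N)/\Lambda$.

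The operator $e^{isD_N}$ has propagation at most $|s|$, so it acts on all smooth sections. Acting in the variable $n$, it gives a one-parameter group on the compactly supported smooth sections over $(X\times N)/\Lambda$. Since $D$ is symmetric, Chernoff's lemma \cite{Ch73} shows that its powers are essentially self-adjoint and that this group is $e^{isD}$. Consequently, if $\wh f\in C_c^\infty(\R)$, then $f(D)$ is $f(D_N)$ acting in the variable $n$.

\begin{definition}
The transverse kernel algebra $\cD$ consists of the smooth $G$-invariant half-densities $P(x,x')$ with values in the differential operators on $V$ over $N$, whose support in $X\times X\times N$ is compact modulo $G$. They act by $(Pu)(x)=\int_XP(x,x')u(x')$.
\end{definition}

This algebra contains $\cA$. It is stable under adjoints and under multiplication by $D$ and by the grading. We have $[D,a]=c(d_\nu a)$. Commuting with $D^2$ raises the order by at most one, because $D_N^2$ has scalar principal symbol.

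Choose a smooth $\chi\geq0$ on $X\times N$ whose $G$-translates form a locally finite partition of unity. For $P\in\cD$ and $g\in G$, put
$$
P_g=\int_X\chi(x,\cdot)\,P(x,gx).
$$
The integrand is a density in $x$, and $P_g$ is a compactly supported differential operator on $N$. We use the same notation for kernels with values in differential forms.

\section{Preliminary results}

\noindent{\bf Results on the trace.}

\begin{lemma}\label{traceclass}
Let $P\in\cD$ have order at most $m$, and let $\alpha,\beta\geq0$. Then $(1+D^2)^{-\alpha/2}P(1+D^2)^{-\beta/2}$ is bounded if $\alpha+\beta\geq m$, and $\tau$-trace class if $\alpha+\beta>m+q$.
\end{lemma}

\begin{proof}
It suffices to treat $\alpha=0$, by taking adjoints and applying the three lines theorem. By a partition of unity, we may assume that $P=\sum_g gP^0g^{-1}$, where $P^0$ has compact support in $U\times U'\times B$, and each of the coordinate boxes $U\times B$ and $U'\times B$ is disjoint from its other translates. Trivialize $V$ over $B$. Embed $U'$ and $B$ in flat tori, on which $\Delta'$ and $\Delta$ denote one plus the Laplacian.

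Then $P=J(1\otimes P^0)R$, where $1$ is the identity of $\ell^2(\Gamma)$. The map $R$ restricts a section to the translates of $U'\times B$ and multiplies it by a cutoff function in $C_c^\infty(B)$. The map $J$ extends by zero from the translates of $U\times B$. Both are bounded and $\Gamma$-equivariant. The operator $(1\otimes\Delta^{\beta/2})R(1+D^2)^{-\beta/2}$ is also bounded. For even integers $\beta$, this is the interior elliptic estimate for $D_N$ on $B$, integrated over $U'$ and summed over $\Gamma$. For other $\beta$ it follows by interpolation. Finally, for an integer $j>\dim U'$,
$$
P^0\Delta^{-\beta/2}=\big(P^0(\Delta')^{j}\Delta^{-m/2}\big)\big((\Delta')^{-j}\otimes\Delta^{(m-\beta)/2}\big).
$$
The first factor is bounded, because $P^0$ is smooth in $x'$. The second is bounded if $\beta\geq m$, and trace class if $\beta>m+q$.
\end{proof}

The next proposition reduces everything to the manifold $N$.

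\begin{proposition}\label{reduction}
For $P\in\cD$, the set $\Sigma$ of those $g\in G$ such that $d(n,gn)\leq1$ for some $n\in\Supp P_g$ is finite. As $t\to0$,
$$
\tau(Pe^{-tD^2})=\sum_{g\in\Lambda\cap\Sigma}\Tr\big(P_g\,e^{-tD_N^2}g\big)+O(t^\infty),
$$
and the same holds for the supertraces.
\end{proposition}

\begin{proof}
The support of $\chi(x,n)P(x,x')$ is compact. So for $g\in\Sigma$ there is a point $(x,n)$ such that $(x,n)$, $(gx,n)$, and hence $g(x,n)$, lie in a fixed compact set. By properness, $\Sigma$ is finite.

Multiply the Fourier transform of $e^{-t\lambda^2}$ by a function in $C_c^\infty(-1,1)$ which equals one near zero. This gives $e^{-t\lambda^2}=f_t(\lambda)+r_t(\lambda)$, where $f_t(D_N)$ has propagation at most one and every Schwartz seminorm of $r_t$ is $O(t^\infty)$. By Lemma \ref{traceclass}, $\tau(Pr_t(D))=O(t^\infty)$. The same lemma, for $X$ a point and $G$ trivial, gives $\Tr(P_gr_t(D_N)g)=O(t^\infty)$. So we may replace the heat operator by $f_t$ on both sides.

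On $X\times N$, the operator $Pf_t(D)$ has a smooth, properly supported kernel $K$. Its value at $((x,n),(x',n'))$ is the kernel of $P(x,x')f_t(D_N)$ at $(n,n')$. On $\Lambda$-invariant sections the kernel is $\sum_{g\in\Lambda}K(z,gz')g$. The trace is the integral of the pointwise trace over a fundamental domain \cite{At76}, so
$$
\tau(Pf_t(D))=\sum_{g\in\Lambda}\int_{X\times N}\chi(z)\tr\big(K(z,gz)g\big).
$$
For $z=(x,n)$, the endomorphism $K(z,gz)g$ is the kernel of $P(x,gx)f_t(D_N)g$ at $(n,n)$. Integrating first over $X$ shows that the term indexed by $g$ is $\Tr(P_gf_t(D_N)g)$. It vanishes unless $g\in\Sigma$. For supertraces, multiply $P$ by the grading.
\end{proof}

\medskip
\noindent{\bf Results on the heat kernel of $N$.}

A differential operator on $V$ over $N$ has \emph{Getzler order} at most $m$ if it is locally a sum of terms $c(\omega)\nabla_{v_1}\cdots\nabla_{v_j}$, where $\omega$ is an $\End(E)$-valued form of degree at most $m-j$. These bounds add under composition. By the Lichnerowicz formula, $D_N^2$ is the sum of $\nabla^*\nabla$, a scalar function, and $c(\Omega^E)$, where $\Omega^E$ is the curvature of $E$. So it has Getzler order $2$. For a scalar one-form $\xi$, the operator
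$$
[D_N^2,c(\xi)]=c(\nabla^*\nabla\xi)-2\sum_ic(\nabla_{e_i}\xi)\nabla_{e_i}+[c(\Omega^E),c(\xi)]
$$
has Getzler order at most $2$, rather than $3$. Hence
\begin{equation}\label{drop}
c(\xi)^{(j)}\text{ has Getzler order at most }2j\text{ for }j\geq1 .
\end{equation}

\begin{lemma}\label{getzler}
Let $Q$ be a compactly supported differential operator on $V$ over $N$, and let $g\in G$. As $t\to0$, $\Tr(Qe^{-tD_N^2}g)$ has an asymptotic expansion in integer powers of $t^{1/2}$. If $Q$ has Getzler order at most $m$, then $\Tr_s(Qe^{-tD_N^2}g)=O(t^{-m/2})$.
\end{lemma}

\begin{proof}
Let $k_t$ be the heat kernel. Use normal coordinates $y$ centered at $n'$, and trivialize $V$ by radial parallel transport. Then $k_t(\cdot,n')$ takes values in $\Cliff(T_{n'}N)\otimes\End(E_{n'})$. By \cite[\S2.5]{BGV92}, it has an expansion, which may be differentiated,
$$
k_t\sim H_t\,\theta^{-1/2}\sum_{i\geq0}t^i\Theta_i(y),\qquad H_t=(4\pi t)^{-q/2}e^{-|y|^2/4t}.
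$$
Here $\theta$ is the Jacobian of the exponential map, $\Theta_0=1$, and
$$
(y\cdot\partial_y+i)\Theta_i=-\theta^{1/2}D_N^2\,\theta^{-1/2}\Theta_{i-1}.
$$

The trace in question is $\int_N\tr\big((Qk_t)(n,gn)\,g\big)\,dn$. Modulo $O(t^\infty)$, only a tubular neighborhood of $N^g$ contributes. There we write $n=\exp_{n_0}v$, with $n_0\in N^g$ and $v$ in the normal space, of dimension $b$. Take $n'=gn$. Then $|y|^2=d(n,gn)^2$ has a nondegenerate minimum at $v=0$, and $|y|\geq\delta|v|$ for some $\delta>0$. Laplace's method gives the asymptotic expansion.

For the estimate, assign the weight $j-|\alpha|-2i$ to a Taylor monomial $t^iy^\alpha$ with coefficient of Clifford degree $j$. The spin connection form has Clifford degree two and vanishes at $y=0$. So each of the operators $c(\xi)$, $\nabla_{\partial_a}$ and $H_t^{-1}\nabla_{\partial_a}H_t=\nabla_{\partial_a}-y_a/2t$ raises weights by at most one. By the recursion, every $t^i\Theta_i$ has weight at most $0$. Hence the expansion of $H_t^{-1}Qk_t$ has weight at most $m$. Since $|y|^lH_t=O(t^{(l-q)/2}e^{-|y|^2/8t})$, Taylor's formula bounds the component of Clifford degree $j$:
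\begin{equation}\label{kernelbound}
(Qk_t)_{[j]}=O\big(t^{(j-m-q)/2}e^{-|y|^2/8t}\big).
\end{equation}
This holds locally uniformly in $n'$, up to an error of arbitrarily high order in $t$.

Now identify $V_n$ with $V_{gn}$, and $V_{gn}$ with $V_{n_0}$, along the short geodesics. Since $g$ preserves parallel transport, the map $g:V_n\to V_{gn}$ becomes the product of $g|_{V_{n_0}}$ with the holonomy around the triangle with vertices $n_0,gn,n$. On spinors, the first factor lies in the spin group of the normal space, so it has Clifford degree at most $b$. The second is $\exp c(\eta)$ for a two-form $\eta=O(|v|^2)$. The degree $j$ component of the product is therefore $O(|v|^{\max(j-b,0)})$.

The supertrace pairs degree $j$ only with degree $q-j$. By \eqref{kernelbound}, the contribution of this pair is bounded by a multiple of
$$
\int_{\R^b}t^{-(j+m)/2}\,|v|^{\max(j-b,0)}e^{-\delta^2|v|^2/8t}\,dv=O\big(t^{(\max(j,b)-j-m)/2}\big)=O(t^{-m/2}).\qedhere
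$$
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{formula}
For every $X$ and $\Lambda$ as above, $(\cA,B(\cH)^\Gamma,D)$ is a spectral triple, and its Connes-Chern character is represented by the cocycle
$$
\Phi^\Lambda_k(a_0,\dots,a_k)=\frac1{k!}\sum_{g\in\Lambda}\int_{N^g}(a_0\,d_\nu a_1\cdots d_\nu a_k)_g\wedge I_g .
$$
\end{proposition}

\begin{proof}
Lemma \ref{traceclass} shows that this is a spectral triple satisfying condition (a) of Theorem \ref{residue}. It also shows that $\tau(Pe^{-tD^2})$ is bounded for $t\geq1$, for each $P\in\cD$. By Proposition \ref{reduction} and Lemma \ref{getzler}, this trace has an expansion in powers of $t^{1/2}$ at zero, and condition (b) follows. If $a\neq0$ is supported close to the units, only $g=1$ contributes to the expansion of $\tau(a^*ae^{-tD^2})$, which is asymptotic to a positive multiple of $t^{-q/2}$. So the spectral dimension is exactly $q$, and Theorem \ref{residue} applies.

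Let $P=P_{k,\ell}$ and $h=k/2+|\ell|$. By Lemma \ref{model}, $P_g$ is an integral, over the variables in $X$, of operators
$$
f_0\,c(df_1)^{(\ell_1)}\cdots c(df_k)^{(\ell_k)},
$$
where the $f_j$ are functions on $N$. If $\ell\neq0$, then \eqref{drop} shows that $P_g$ has Getzler order at most $2h-1$. If $\ell=0$, then $P_g$ differs from $c(\omega_g)$, where $\omega=a_0\,d_\nu a_1\cdots d_\nu a_k$, by an operator of Getzler order at most $2h-1$. Proposition \ref{reduction}, Lemma \ref{getzler} and Theorem \ref{classical} now give
$$
t^h\tau_s(Pe^{-tD^2})=C+O(t^{1/2}),
$$
with $C=0$ if $\ell\neq0$, and $C=\sum_{g\in\Lambda}\int_{N^g}\omega_g\wedge I_g$ if $\ell=0$. The residue of $\zeta_P$ at $z=h$ is therefore $C$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)}]
Return to the case in which $X\times N$ is the universal cover of $M$. The loops at the image of $(x,n)$ are the elements $[x,gx,n]$ with $gn=n$, and distinct $g$ give distinct loops. Such a loop has holonomy $g$, and it lifts to a loop in $\wh M$ exactly when $g\in\Lambda$. The loops which lift thus form the manifold
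$$
\Big(\coprod_{g\in\Lambda}X\times N^g\Big)\Big/G ,
$$
where $G$ acts on the indices by conjugation. The translates of $\chi$ are a partition of unity for this action. So $k!\,\Phi_k^\Lambda$ is the integral of $\omega\wedge I\wedge dx_F$ over this manifold.

Let $G_0$ be the kernel of the action of $G$ on $N$. An isometry of the connected manifold $N$ is determined by its germ at a point, so a loop has trivial holonomy exactly when $g\in G_0$. The terms with $g\notin G_0$ therefore add up to $\wh\psi$. For $g\in G_0$ we have $N^g=N$ and $I_g=I_1$, since $V$ is basic. These terms add up to $\wh\phi$. Indeed, the remaining loops in the sum defining $\wh\phi$ occur only over a set of measure zero, namely the image of the $X\times N^g$ with $g\notin G_0$. Hence
$$
\Phi^\Lambda=\wh\phi+\wh\psi,\qquad \Phi^{\Lambda\cap G_0}=\wh\phi .
$$
The first identity is part (2). Since $\Lambda\cap G_0$ is also normal in $G$, the second shows that $\wh\phi$ is a cocycle, and then so is $\wh\psi$. For $\phi$ and $\psi$, take $\Lambda=G$.
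\end{proof}

For any $X$, the representation of $\cA$ is bounded for the groupoid $L^1$ norm, by the Schur test, so it extends to $C^*_{\max}(\cG_X)$. The triple therefore has an index map $\Ind_\Lambda:K_0(C^*_{\max}(\cG_X))\to\R$, and $\Ind_G$ is integer valued. The four classes in part (3) are the characters for the subgroups $G$, $\Lambda$, $G_0$ and $\Lambda\cap G_0$. So part (3) follows from the next proposition.

\begin{proposition}
On the image of the maximal Baum-Connes map for $\cG$, the map $\Ind_\Lambda$ does not depend on $\Lambda$.
\end{proposition}

\begin{proof}
The groupoid $\cG=\cG_X$ is Morita equivalent to $N\rtimes G$. So a map $f$ from $W$ to the leaf space amounts to a principal $G$-bundle $Y\to W$ and an equivariant map $Y\to N$. It factors as the graph embedding $W\to(Y\times N)/G$, followed by the submersion onto the leaf space. Both maps are $K$-oriented, since $f$ is and $N$ is equivariantly spin. Thus a class $f_!(\xi)$ in $K_0$ corresponds, under Morita equivalence, to the index in $K_0(C^*_{\max}(\cG_Y))$ of a leafwise elliptic operator $T$ on $(Y\times N)/G$ which is a bundle isomorphism outside a compact set.

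This Morita equivalence is given by the inclusions of $C^*_{\max}(\cG_X)$ and $C^*_{\max}(\cG_Y)$ as full corners in $C^*_{\max}(\cG_{X\sqcup Y})$. The Hilbert space and the Dirac operator for $X\sqcup Y$ are the direct sums of those for $X$ and $Y$. So the index map for $X\sqcup Y$ restricts to the other two, and we may compute on $Y$.

After stabilizing, the target bundle of $T$ is trivial and its source is a summand of a trivial bundle. Let $T'$ be a parametrix which inverts $T$ outside a compact set, and put $S_0=1-T'T$ and $S_1=1-TT'$. The index of $T$ is $[e]-[e']$, where
$$
e=\begin{pmatrix}S_0^2&S_0(1+S_0)T'\\ S_1T&1-S_1^2\end{pmatrix},\qquad e'=\begin{pmatrix}0&0\\0&1\end{pmatrix};
$$
see \cite[II.9]{C94}. The entries of $e-e'$ lie in $C_c^\infty(\cG_Y)$. By cutting off the kernels of $T$ and $T'$, we can make their supports lie arbitrarily close to a fixed compact set of units.

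Since the action on $Y\times N$ is free and proper, the loops $[y,gy,n]$ with $g\neq1$ and $gn=n$ form a closed set disjoint from the units. We may therefore arrange that $\tr(e-e')$ and the forms $\tr\big((e-\frac12)(d_\nu e)^k\big)$, $0<k\leq q$, vanish on this set. The pairing of $\Phi^\Lambda$ with $[e]-[e']$ involves only these forms. So in Proposition \ref{formula} only the term $g=1$ survives, and it does not depend on $\Lambda$.
\end{proof}

\section{The holonomy term cannot be omitted}\label{sec:example}

\begin{example}
Let $\lambda=e^{2\pi i/3}$. Let the generator of $G=\Z/3$ act by multiplication by $\lambda$ on the sphere $X=S^3\subset\C^2$ and on the flat torus $N=\C/\Z[\lambda]$. The action on $X$ is free, so $M=(X\times N)/G$ is a closed manifold. Give it the product metric and the foliation $F$ by the images of the spheres. This foliation is Riemannian of codimension two, $\nu$ is integrable, and $\mu=0$. The homotopy and holonomy groupoids coincide.

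The tangent bundle of $N$ is the square of the equivariant line bundle $E=N\times\C$ on which the generator acts by $\lambda^2$. This makes $F$ transversely spin, with basic spinor bundle. Twist by the flat basic bundle $E$. Then $V=\wedge^{0,*}T^*N$, and $D_N$ is the Dolbeault operator, whose kernel is spanned by $1$ and $d\bar z$. All the hypotheses of \cite[Theorem 3.8]{BH19} hold.

The groupoid $\cG$ is compact, and the constant function $e=1/\operatorname{vol}(S^3)$ is a projection in $C_c^\infty(\cG)$. It commutes with $D$, and its range in $\cH$ is $L^2(N,V)^G$. The function $1$ is invariant and $d\bar z$ is not. So the Type I character pairs with $[e]$ to give $1$.

On the other hand, $d_\nu e=0$, so $\phi_2$ contributes nothing to the pairing. Also $\ch(E)\wedge\wh A(\nu^*)=1$ has no component of degree two, so $\phi_0=0$. Thus $\langle\phi,[e]\rangle=0$, however the components of $\phi$ are normalized, and $[\phi]$ is not the Connes-Chern character.
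\end{example}

The missing index comes from the three fixed points of each nontrivial element of $G$:
$$
\psi_0(e)=\frac13\Big(\frac3{1-\lambda}+\frac3{1-\bar\lambda}\Big)=1 .
$$
For the covering $\wh M=S^3\times N$, the Type II index of $e$ is $\frac13(1-1)=0$. So the restriction to the image of the assembly map in Theorem \ref{main} is also necessary.

\end{document}
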